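# Onset, amplitude and period of the oscillations of the factorial cumulant to factorial moment ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that the oscillations produced in the ratio $H_q$ by a large cutoff obey universal laws, for multiplicity distributions with a negative binomial tail and no zero of the generating function close to $z=1$. The first spurious negative rank, the shape and amplitude of the oscillations, and their period are obtained in closed form. The same laws are proved for a random sample of events. The first spurious rank grows as the logarithm of the number of events, and beyond it no correction of the data can recover the sign of $H_q$ without an assumption on the unobserved tail. Oscillations due to a zero close to $z=1$ are instead reproduced up to ranks that grow as a power of the number of events.

## 1 Introduction

The factorial moments and factorial cumulants of a multiplicity distribution (MD) $P_n$ are derivatives of its generating function $G=\sum_nP_nz^n$:

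$$F_q=\frac{d^qG}{dz^q}\Big|_{z=1},\qquad K_q=\frac{d^q\ln G}{dz^q}\Big|_{z=1},\qquad H_q=\frac{K_q}{F_q}. \tag{1}$$

Perturbative QCD suggests that $H_q$ oscillates in sign [2], and oscillations have been seen in data [3]. For the negative binomial distribution (NBD) all $H_q$ are positive. Ugoccioni, Giovannini and Lupia [1] pointed out that a MD truncated at a maximum multiplicity cannot have all its $K_q$ positive, and showed numerically that a truncated NBD oscillates much as the data do (see also [4]). They recommended removing this effect from measurements.

Numerical studies have since covered other reactions [5] and two-component fits [6]. The L3 Collaboration concluded that the oscillations previously seen beyond the first minimum were most likely due to truncation [7]. The closest analytic work is that of Dremin and Nechitailo [8], who wrote the $F_q$ of the truncated NBD with $k=2$ in closed form. They observed numerically that a larger cutoff weakens the oscillations and lengthens their period.

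Two further lines of work are related. The zeros of truncated generating functions have been located in annuli [9], and the nearest zeros are known to govern cumulants of very high rank [10]. For moments, as opposed to cumulants, the highest order accessible to a finite sample was studied in [11,12]; ref. [12] relates sample moments to truncated ones, with logarithmic accuracy, for tails heavier than ours.

To our knowledge, no law has been proved for the onset, amplitude or period of the oscillations as functions of the cutoff. Nor has it been shown that a sharp cutoff describes the cumulants of a real sample, whose last bins fluctuate strongly. Section 2 derives these laws. Section 3 proves them for samples and determines how far the effect can be removed.

## 2 Truncating the tail

Fix $k>0$, $0<p<1$ and $s=1-p$. We use the variables

$$z=1+\frac sp\,u,\qquad x=pz=p+su,$$

and write $[u^q]$ for a Taylor coefficient. With $\kappa_q=q[u^q]\ln G$ and $f_q=[u^q]G$,

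$$K_q=(q-1)!\,(p/s)^q\kappa_q,\qquad H_q=\frac{\kappa_q}{qf_q}. \tag{2}$$

The NBD of mean $\bar n$ has $p=\bar n/(\bar n+k)$, $G=(1-u)^{-k}$ and $\kappa_q=k$.

We say that a MD has a *negative binomial tail* if, for $d=1$ or $d=2$, it is supported on the multiples of $d$, and

$$P_n=C_0\,n^{k-1}p^n\,[1+O(1/n)]\quad(d\mid n),\qquad G=\frac{A(u)}{(1-u)^k}+B(u), \tag{3}$$

with $A$ and $B$ analytic near the closed disc $|u|\le1$. This includes the NBD and any finite weighted sum of NBD's in which one component has the largest $p$. It also includes their restrictions to even $n$, which are the form used in [1]. Letting $u\uparrow1$ in the series for $G$ gives $a\equiv A(1)=C_0\Gamma(k)/(ds^k)$.

We call such a MD *regular* if $G$ has no zero in $|u|\le1$. Zeros inside this disc are treated in Theorem 7.

For a regular MD, $h=(1-u)^kG$ is continuous and nonzero on the closed disc, and $|h'/h|\le C(1+|1-u|^{k-1})$. The Riemann–Lebesgue lemma and Darboux's theorem [13] then give, as $q\to\infty$,

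$$\kappa_q=k+[u^{q-1}]\frac{h'}{h}\to k,\qquad f_q\sim\frac{a\,q^{k-1}}{\Gamma(k)}. \tag{4}$$

Let $q_0$ be a rank such that $\kappa_q>0$ for all $q\ge q_0$. For the NBD, $q_0=1$.

Let the cutoff $N$ be a multiple of $d$, and put $\tilde G=\sum_{n\le N}P_nz^n$. A tilde marks quantities of the truncated MD. Its normalization does not affect $\tilde\kappa_q$; with $\tilde f_q=[u^q]\tilde G$ one has $\tilde H_q=\tilde\kappa_q\tilde f_0/(q\tilde f_q)$, and $\tilde f_0\to1$. Define

$$\mu=sN,\qquad\sigma=\sqrt{psN},\qquad\Lambda=\mu/\sigma,\qquad E(u)=1-\tilde G/G .$$

In Lemmas 1–2 and Theorems 1–3 the MD is regular and fixed, and $N\to\infty$. The letters $c,C$ denote positive constants independent of $N$ and $q$.

*Lemma 1*: there is $r_0<1$ such that, for $u=re^{i\theta}$ with $r_0\le r\le1-1/N$ and $|\theta|\le\pi$,

$$|E(u)|\le C\,(N|1-u|)^{k-1}(p+sr)^Ne^{-cN\theta^2}. \tag{5}$$

If moreover $u\to1$ and $N(1-r)\to\infty$, then

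$$E(u)=\frac{[\mu(1-u)]^{k-1}x^N}{\Gamma(k)}\,[1+o(1)]. \tag{6}$$

*Proof.* Put $b_n=P_np^{-n}$ and $T=G-\tilde G=\sum_{n>N}b_nx^n$. Then

$$(1-x^d)\,T=b_{N+d}\,x^{N+d}+\sum_{n\ge N+d}(b_{n+d}-b_n)\,x^{n+d}.$$

By (3), $b_{n+d}-b_n=O(n^{k-2})$. Since $|x|\le e^{-s(1-r)}$ and $1/N\le1-r$, the sum is at most

$$CN^{k-2}|x|^{N+d}\sum_{j\ge0}(1+j/N)^k|x|^j\le\frac{CN^{k-2}|x|^{N+d}}{1-r}.$$

Now $1-x^d=s(1-u)(1+x)^{d-1}$, with $|1+x|\ge2p$. Therefore

$$E=\frac{(1-u)^kT}{h}=\frac{C_0N^{k-1}(1-u)^{k-1}x^{N+d}}{s(1+x)^{d-1}h(u)}\left[1+O\!\left(\frac1{N(1-r)}\right)\right].$$

Eq. (6) follows from $h(1)=a$. Eq. (5) follows because $|x|^2=(p+sr)^2-2psr(1-\cos\theta)$, so that $|x|\le(p+sr)e^{-c\theta^2}$ for $r\ge1/2$. ∎

The proofs of Lemma 2 and Theorems 1–3 use the truncation only through (5) and (6). This will matter in Section 3.

The limiting shapes are parabolic cylinder functions [14]:

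$$W_\nu(\xi)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}t^\nu e^{\xi t+t^2/2}\,dt=\frac{e^{-\xi^2/4}}{\sqrt{2\pi}}\,D_\nu(-\xi). \tag{7}$$

Here $W_{-1}=\Phi$ is the normal distribution function, and for integer $\nu\ge0$, $W_\nu$ is the $\nu$-th derivative of the normal density. For real $\nu>0$, $W_\nu$ has $\lceil\nu\rceil$ real zeros, all simple [14].

For a fixed integer $m\ge1$ put

$$\nu=m(k-1),\qquad\omega=\sigma\sqrt m,\qquad\xi_m=(q-m\mu)/\omega,\qquad\xi=\xi_1 .$$

*Lemma 2*: (i) uniformly for bounded $\xi_m$, and for bounded $\xi$ respectively,

$$[u^q]E^m=\frac{\mu^\nu\,[W_\nu(\xi_m)+o(1)]}{\Gamma(k)^m\,\omega^{\nu+1}},\qquad[u^q](EG)=\frac{a\mu^{k-1}}{\Gamma(k)}[\Phi(\xi)+o(1)].$$

(ii) If $y=-\xi\to\infty$ with $y\le\ln N$, then

$$\mu\,[u^q]E\sim\frac{\Lambda^ky^{k-1}e^{-y^2/2}}{\sqrt{2\pi}\,\Gamma(k)},\qquad[u^q](EG)=o(\mu^{k-1}).$$

(iii) For $\xi\le-\ln N$, both $[u^q]E$ and $[u^q](EG)$ are uniformly smaller than any power of $1/N$.

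*Proof.* Apply Cauchy's formula on the circle $u=e^{-t/\omega}$, where $t=y+i\tau$, $|\tau|\le\pi\omega$ and $1\le y\le\ln N$:

$$[u^q]E^m=\frac1{2\pi\omega}\int E^mu^{-q}\,d\tau .$$

For bounded $\tau$ we have $1-u\sim t/\omega$. The expansion $\ln(p+se^{-w})=-sw+psw^2/2+O(|w|^3)$ gives

$$x^{mN}u^{-q}=\exp\left[\xi_mt+t^2/2+o(1)\right].$$

On the whole circle $|1-u|$ is comparable to $|t|/\omega$. Hence, by (5),

$$|E^mu^{-q}|\le C(\mu|t|/\omega)^\nu\,e^{\xi_my+y^2/2}\,e^{-c\tau^2}. \tag{8}$$

For (i) take $y=1$, and use (6) and dominated convergence.

For (ii) take $m=1$ and $y=-\xi$. Then $\xi t+t^2/2=-(y^2+\tau^2)/2$. The factor $(t/y)^{k-1}$ tends to 1 and is bounded by $(1+|\tau|)^k$, so dominated convergence applies again.

For (iii) take $y=\ln N$ in (8), which gives the bound $N^Ce^{-(\ln N)^2/2}$.

For $EG$ the integrand contains the further factor $h(u)(1-u)^{-k}$. This replaces $t^{k-1}$ by $t^{-1}$, and the same three arguments apply. ∎

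We also need an expansion of $\tilde\kappa_q$. On $|u|=1-\delta$, with $\delta$ small and fixed, (5) gives $|E|\le CN^ke^{-\mu\delta}$. By the maximum principle the series of $\ln(1-E)$ converges in that disc. Its terms beyond the $m$-th contribute at most $Cq(1-\delta)^{-q}(N^ke^{-\mu\delta})^{m+1}$ to $\tilde\kappa_q$. Choosing $\delta<1/(2m+2)$, we obtain

$$\tilde\kappa_q=\kappa_q-\sum_{j=1}^m\frac qj\,[u^q]E^j+O(e^{-cN})\qquad\text{for }q\le(m+\tfrac12)\mu. \tag{9}$$

The first result locates the onset of the oscillations. Define

$$\ell=k\ln\frac{sN}p,\qquad Y=\ell+(k-1)\ln\ell-\ln\left[2\pi\,\Gamma(k+1)^2\right],\qquad Q_N(v)=\mu-\sigma\sqrt{Y-2v}. \tag{10}$$

*Theorem 1*: for every fixed real $v_0$, uniformly for $q_0\le q\le Q_N(v_0)$,

$$\frac{\tilde H_q}{H_q}=1-\exp\left[\frac Y2-\frac{(q-\mu)^2}{2\sigma^2}\right]+o(1). \tag{11}$$

In particular, the first rank $q\ge q_0$ at which $\tilde H_q<0$ is

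$$q_1=sN-\sqrt{psN\,[Y+o(1)]}. \tag{12}$$

*Proof.* Put $y=-\xi$ and $v=(Y-y^2)/2$. In the stated range $v\le v_0$ and $y\to\infty$.

If $y\le\ln N$, then $q\sim\mu$. Since $e^{Y/2}=\Lambda^k\ell^{(k-1)/2}/[\sqrt{2\pi}\,\Gamma(k+1)]$, Lemma 2(ii) gives

$$q[u^q]E\sim k\,e^v\,(y^2/\ell)^{(k-1)/2}.$$

The ratio $y^2/\ell$ tends to 1 for bounded $v$, and for large $N$ it lies between $1/2$ and $2+|v|$. Thus $q[u^q]E=ke^v+o(1)$ uniformly. If $y>\ln N$ the same equality holds by Lemma 2(iii), both sides being $o(1)$.

Eq. (9) with $m=1$ now gives $\tilde\kappa_q=\kappa_q-ke^v+o(1)$. The $\kappa_q$ with $q\ge q_0$ are bounded away from zero, and $e^v$ is negligible unless $q\sim\mu$, where $\kappa_q\to k$. Hence $\tilde\kappa_q/\kappa_q=1-e^v+o(1)$.

Next, $f_q\ge cq^{k-1}$ for all $q\ge1$, by (4) and the positivity of $f_q$. Since $\tilde f_q=f_q-[u^q](EG)$, Lemma 2(ii) and (iii) give $\tilde f_q/f_q\to1$. This proves (11).

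Eq. (12) follows because, near $v=0$, a unit step in $q$ changes $v$ by $o(1)$. ∎

Beyond the onset the oscillations come in bursts, centred at the multiples of $\mu$.

*Theorem 2*: let $m=1$ and $k>0$, or let $m\ge2$ be fixed and $k>1$. Uniformly for bounded $\xi_m$,

$$\tilde\kappa_q=-\frac1{\Gamma(k)^m}\left(\frac{sN}{mp}\right)^{(\nu+1)/2}\left[W_\nu(\xi_m)+o(1)\right],\qquad\nu=m(k-1). \tag{13}$$

For $k>1$ the $m$-th burst therefore contains at least $\lceil m(k-1)\rceil$ changes of sign. In the first burst,

$$\tilde H_q=-\frac{W_{k-1}(\xi)+o(1)}{a\,(psN)^{k/2}\,[1-\Phi(\xi)]}. \tag{14}$$

*Proof.* Use (9). Since $q/m\sim\mu$, Lemma 2(i) shows that the term $j=m$ is the right side of (13). It is of order $\Lambda^{\nu+1}\to\infty$, so $\kappa_q=O(1)$ is negligible.

For $j<m$ use (5) on the circle $r=1-1/N$, where $r^{-q}=O(1)$:

$$q\,\big|[u^q]E^j\big|\le CN\int(1+N|\theta|)^{j(k-1)}e^{-cN\theta^2}d\theta=O\big(\Lambda^{j(k-1)+1}\big).$$

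This is negligible when $k>1$, which proves (13).

Finally, (4) and Lemma 2(i) give $\tilde f_q=a\mu^{k-1}[1-\Phi(\xi)+o(1)]/\Gamma(k)$. Together with (13) this yields (14). ∎

The first burst of $\tilde H_q$ thus decays as $N^{-k/2}$, whereas the true $H_q$ at the same ranks is of order $N^{-k}$. The oscillations weaken as the cutoff grows, as found in [1,8], but their size *relative to the signal* diverges.

The ratio $\tilde H_q$ exists only for $q\le N$, while $\tilde K_q$ exists for all $q$. Its long-run period can be computed.

*Theorem 3*: let $k>1$. Every zero of $\tilde G$ of smallest $|u|$ satisfies $|\arg u|\sim\sqrt{k-1}/\sigma$. If $S(Q)$ counts the changes of sign of $\tilde K_1,\dots,\tilde K_Q$, then the upper and lower limits of $2Q/S(Q)$ as $Q\to\infty$ are both equal to

$$2\pi\sqrt{\frac{psN}{k-1}}\;[1+o(1)]. \tag{15}$$

*Proof.* The function $\psi(\tau)=|\tau|^{k-1}e^{-\tau^2/2}$ attains its maximum $\psi_*$ only at $\tau=\pm\sqrt{k-1}$. Define $r_N$ by

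$$\psi_*\Lambda^{k-1}(p+sr_N)^N=\Gamma(k),$$

so that $N(1-r_N)$ is of order $\ln N$.

Take $u=r_N\exp(\alpha/\mu+i\tau/\sigma)$ with $\alpha$ real and bounded. For bounded $\tau$,

$$\sigma|1-u|=|\tau|+o(1),\qquad|x|^N=(p+sr_N)^Ne^{\alpha-\tau^2/2+o(1)}.$$

Using (6) for bounded $\tau$ and (5) for large $\tau$, we find, uniformly on the circle,

$$|E(u)|=e^\alpha\,\psi(\tau)/\psi_*+o(1). \tag{16}$$

The zeros of $\tilde G$ in $|u|<1$ are the solutions of $E=1$. By (16) and the maximum principle there are none inside the circle with any fixed $\alpha<0$.

Now let $u_*=r_Ne^{i\sqrt{k-1}/\sigma}$. By (6), $E(u_*e^{\zeta/\mu})=E(u_*)e^\zeta[1+o(1)]$ uniformly for $|\zeta|\le4$, and by (16), $|E(u_*)|\to1$. Rouché's theorem gives a solution of $E=1$ at $\zeta=-i\arg E(u_*)+o(1)$.

The smallest modulus $\rho$ of a zero therefore corresponds to $\alpha=o(1)$. On that circle, (16) and $|E|=1$ force $|\tau|\to\sqrt{k-1}$. This proves the first claim.

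To count the changes of sign we use Sturm's device of repeated differences and sums. Let $u_j$ be all the zeros of $\tilde G$, with multiplicity, and put $\lambda_j=\rho/u_j$. Then $|\lambda_j|\le1$, $\lambda_j\ne1$ and $\rho^q\tilde\kappa_q=-\sum_j\lambda_j^q$. For any integer $n$ define the real sequence

$$g_q^{(n)}=\sum_j(\lambda_j-1)^n\lambda_j^q,$$

and let $S_n(Q)$ count its changes of sign. Since $g^{(n+1)}_q=g^{(n)}_{q+1}-g^{(n)}_q$, the discrete Rolle theorem gives $S_{n+1}\ge S_n-O(1)$. For fixed $n>0$ it follows that $S_{-n}-O(1)\le S\le S_n+O(1)$.

Let $\theta_-$ and $\theta_+$ be the least and greatest values of $|\arg\lambda_j|$ among the $\lambda_j$ of modulus one. The other $\lambda_j$ drop out as $q\to\infty$. On the unit circle $|\lambda_j-1|$ increases with $|\arg\lambda_j|$. Given $\epsilon>0$, we can therefore fix $n$ so that, for large $q$, $g_q^{(\pm n)}$ is a nonzero constant times $\cos(\theta_\pm q+\phi_\pm)+\epsilon_q$, with $|\epsilon_q|<\epsilon$.

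For small $\epsilon$, at most one term near each zero of the cosine has an uncertain sign, and its two neighbours have opposite signs. Hence $S_{\pm n}(Q)=\theta_\pm Q/\pi+O(1)$. Both $\theta_\pm$ are asymptotic to $\sqrt{k-1}/\sigma$, and (15) follows. ∎

For the parameters used in [1] one has $\sigma<4$, and the formulae above should not be expected to be numerically accurate. For the NBD there is a companion result valid at any cutoff.

*Theorem 4*: truncate the NBD (with $d=1$) at any $N\ge1$. Let $\tilde P_N=P_N/\sum_{n\le N}P_n$ and

$$\beta_q=(N+k)\tilde P_N\sum_{j=0}^{q-1}(-1)^j\binom{k-1}j\binom N{q-1-j}\left(\frac k{\bar n}\right)^{q-1-j}. \tag{17}$$

For every $q\ge2$ and every $r>0$ such that $\eta=\sum_{j=1}^{q-1}|\beta_j|r^j/j<1$,

$$\left|\frac{\tilde K_q}{K_q}-1+\frac{\beta_q}k\right|\le\frac{\eta}{k(1-\eta)}\,\max_{1\le j<q}|\beta_j|\,r^{j-q}. \tag{18}$$

*Proof.* The relation $(n+1)b_{n+1}=(n+k)b_n$ gives $(1-x)\,d\tilde G/dx-k\tilde G=-(N+k)b_Nx^N$. Hence

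$$E'(u)=(N+k)P_N(1+ku/\bar n)^N(1-u)^{k-1},$$

that is, $uE'/[1-E(0)]=\sum_q\beta_qu^q$.

The differences $\delta_q=k-\tilde\kappa_q$ are generated by $uE'/(1-E)$, so

$$\delta_q=\beta_q+\sum_{j=1}^{q-1}\frac{\beta_j}j\,\delta_{q-j}.$$

Put $\Delta=\max_{j<q}|\delta_j|r^j$. The recursion gives $\Delta\le\max_{j<q}|\beta_j|r^j+\eta\Delta$ and $|\delta_q-\beta_q|r^q\le\eta\Delta$. These two inequalities imply (18). ∎

As an example take $\bar n=12.2$, $k=9.4$ and $N=32$, one of the sets of [1], without the restriction to even $n$. Substitution gives $\beta_1,\dots,\beta_4\simeq0.027,\ 0.44,\ 3.2,\ 13.5$. Here $\delta_1=\beta_1$, and for $r=1/3$ the bound on $|\delta_q-\beta_q|$ is below $0.8$ for $q=2,3,4$. The first negative rank is therefore $q=4$.

The NBD itself is always regular, but its restriction to even $n$ need not be. The generating function is then proportional to $(1-x)^{-k}+(1+x)^{-k}$. For $k\le2$ it has no zero in $|x|<1$. For $k>2$ the zeros nearest to $z=1$ are $x=\pm i\tan(\pi/2k)$, and they lie in $|u|\le1$ exactly when $\tan^2(\pi/2k)\le s-p$. Hence *the even NBD is regular if and only if $k\le2$ or $\bar n>k\cos(\pi/k)$.* Table 1 applies this criterion.

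**Table 1.** Classification of the even NBD's considered in [1].

| Data set | $\bar n$ | $k$ | $k\cos(\pi/k)$ | Regular |
|---|---|---|---|---|
| $e^+e^-$, 29 GeV | 12.9 | 212.0 | 212.0 | no |
| $e^+e^-$, 34 GeV | 13.6 | 54.0 | 53.9 | no |
| $e^+e^-$, 43 GeV | 15.5 | 30.8 | 30.6 | no |
| $e^+e^-$, 91 GeV | 21.4 | 24.3 | 24.1 | no |
| $pp$, 30 GeV | 10.7 | 11.0 | 10.55 | yes |
| $pp$, 44 GeV | 12.2 | 9.4 | 8.9 | yes |
| $pp$, 62 GeV | 13.6 | 8.2 | 7.6 | yes |
| $\bar pp$, 540 GeV | 28.3 | 3.7 | 2.4 | yes |

Theorems 1–3 apply to the four hadronic distributions. The four $e^+e^-$ distributions fall under Theorem 7 below: at sufficiently high rank they oscillate with no cutoff at all.

## 3 Sampling the tail

Consider $M$ independent events. Let $\hat P_n$ be the observed frequencies and $\hat G=\sum_n\hat P_nz^n$; a hat marks quantities computed from them. For a regular MD, let $N=N(M)$ be the largest $n$ with $MP_n\ge1$. By (3), $MP_N$ is bounded and

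$$N=\frac{\ln M+(k-1)\ln\ln M}{\ln(1/p)}+O(1). \tag{19}$$

*Theorem 5*: for a regular MD, Theorems 1–3 hold for the sample, with $N=N(M)$ and with every $o(1)$ tending to zero in probability as $M\to\infty$. In particular, the first spurious negative rank is given by (12), and in probability

$$\frac{\hat q_1}{\ln M}\to\frac{1-p}{\ln(1/p)}. \tag{20}$$

*Proof.* It is enough to establish (5) and (6) for $\hat E=1-\hat G/G$. Define

$$\Xi=M\sum_{n\le N}|\hat P_n-P_n|\,p^{3(N-n)/4}+M\sum_{n>N}\hat P_n\,p^{N-n}.$$

Let $|x|\le1$ and $X=\max(|x|,p^{1/4})$. The factor $(X/p)^{n-N}$ is at most $p^{3(N-n)/4}$ for $n\le N$, and at most $p^{N-n}$ for $n>N$. Since $|z|\le X/p$ and $1/M\le P_N$,

$$|\hat G-\tilde G|\le\Xi\,P_N(X/p)^N\le C\,\Xi\,N^{k-1}X^N. \tag{21}$$

We show that $\Xi$ is bounded in probability. The mean of $M|\hat P_n-P_n|$ is at most $\sqrt{MP_n}$, and $MP_{N-j}\le C(1+j)p^{-j}$ by (3). The first sum in $\Xi$ therefore has mean at most $C\sum_j(1+j)^{1/2}p^{j/4}<\infty$.

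For the second sum, (3) gives

$$M\sum_{n>N+J}P_n\le C\sum_{j>J}j^kp^j. \tag{22}$$

For large $J$, with probability close to one, no event has multiplicity above $N+J$. The second sum is then at most $p^{-J}$ times the number of events above $N$. That number has bounded mean, by (22) with $J=0$.

On the event $\Xi\le L$, eq. (21) gives

$$|\hat E-E|\le CL\,N^{k-1}|1-u|^kX^N.$$

Choose $r_0\ge1/2$ with $p+sr_0>p^{1/4}$. Then $X\le(p+sr)e^{-c\theta^2}$ for $r\ge r_0$, so (5) holds for $\hat E$. As $u\to1$ we have $X=|x|$, and the bound is $O(L|1-u|)$ times the right side of (6). So (6) holds too.

All the estimates of Section 2 based on (5) and (6) are thus uniform on $\{\Xi\le L\}$. Letting $M\to\infty$ and then $L\to\infty$ completes the proof. ∎

The cutoff model of [1] is therefore asymptotically exact for these oscillations. The fluctuations of the last bins are smaller than the cutoff term by the factor $|1-u|$, which is of order $N^{-1/2}$ in the bursts. In the limit, independent experiments with equal statistics see the *same* spurious pattern, so their agreement is no evidence that it is physical.

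By Theorem 5, the uncorrected $\hat H_q$ has the right sign at all ranks $q_0\le q\le Q_N(-\epsilon)$, with probability tending to one, for any fixed $\epsilon>0$. The next theorem, based on Le Cam's two-point method [15], shows that this range is optimal.

*Theorem 6*: let $P$ be regular, fix $\epsilon>0$, and let $q=q(M)\ge Q_N(\epsilon)$. Then $H_q>0$ for large $M$, but there is a truncation $P'$ of $P$ with $H'_q<0$ such that the laws of $M$ events under $P$ and $P'$ have total variation distance tending to zero. For any rule that infers the sign of $H_q$ from the data, the error probabilities under $P$ and $P'$ add up to at least $1-o(1)$.

*Proof.* Let $N'$ be the largest multiple of $d$ with $Q_{N'}(\epsilon/2)\le q$, and truncate $P$ at $N'$. The increments $Q_{n+d}(\epsilon/2)-Q_n(\epsilon/2)$ tend to $sd$. Hence $q=Q_{N'}(\epsilon/2)+O(1)$, and Theorem 1 gives

$$H'_q/H_q\to1-e^{\epsilon/2}<0 .$$

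The difference $Q_N(\epsilon)-Q_N(\epsilon/2)$ is of order $\sqrt{N/\ln N}$, so $N'-N\to\infty$.

A sample from $P'$ is a sample from $P$ conditioned on having no event above $N'$. The total variation distance is the probability of such an event under $P$, which tends to zero by (22). The sum of the two error probabilities of any rule is at least one minus this distance. ∎

Any correction that returns the sign of $H_q$ beyond the threshold must therefore take it from an assumption about multiplicities that were not observed.

Oscillations that belong to the MD itself behave very differently. The following theorem needs no assumption of the form (3). Its first assertion is the known nearest-zero mechanism [10], included for comparison.

*Theorem 7*: let $G$ have radius of convergence $R>1$, possibly infinite, and a zero in $|z-1|<R-1$. Let $\rho$ be the distance from $z=1$ to the nearest zero, and put $g_q=\rho^qK_q/(q-1)!$. Then $\liminf g_q<0<\limsup g_q$. Moreover, with $\hat g_q=\rho^q\hat K_q/(q-1)!$, there is $\gamma>0$ such that

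$$\max_{q\le M^\gamma}|\hat g_q-g_q|\to0\quad\text{in probability}.$$

*Proof.* Put $t=z-1$. Choose $\rho<\rho'<\rho''<R-1$ so that the only zeros in $|t|\le\rho'$ are the nearest ones, $t_1,\dots,t_J$, counted with multiplicity. The residue theorem gives

$$g_q=-\sum_j(\rho/t_j)^q+\frac{\rho^q}{2\pi i}\oint_{|t|=\rho'}\frac{G'}{G}\,\frac{dt}{t^q}. \tag{23}$$

The last term tends to zero. No $t_j$ is positive, so the bounded sum has zero average over $q$ and positive mean square. This proves the first assertion.

For $0<\alpha\le1/2$, the mean of $|\hat P_n-P_n|$ is at most

$$\min\big(2P_n,\sqrt{P_n/M}\big)\le2P_n^{1-\alpha}M^{-\alpha}.$$

For small $\alpha$ the series $\sum_nP_n^{1-\alpha}(1+\rho'')^n$ converges. By Markov's inequality, $|\hat G-G|\le M^{-\alpha/2}$ on $|t|\le\rho''$ with probability tending to one.

On this event Rouché's theorem shows that $\hat G$ has exactly $J$ zeros in $|t|\le\rho'$, at $t_j+O(M^{-\alpha/(2J)})$. The last term of (23) changes by $O(M^{-\alpha/2})$, uniformly in $q$. Any $\gamma<\alpha/(2J)$ therefore has the stated property. ∎

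## 4 Conclusions

For regular distributions with a negative binomial tail, the truncation effect identified in [1] has been determined quantitatively. It first reverses the sign of $H_q$ at the rank (12), and then produces bursts with the universal shapes (13) and (14). For $k>1$ the period of the cumulants grows as the square root of the cutoff, eq. (15). Finite samples obey the same laws, and no analysis can move the threshold without modelling the unobserved tail.

These laws are asymptotic, and they do not cover Poisson-like tails. At the cutoffs of [1], the finite formula of Theorem 4 is the appropriate tool for the unrestricted NBD.

The results suggest repeating an $H_q$ analysis on subsamples of widely different sizes. Spurious changes of sign drift to higher rank in proportion to $\ln M$. Oscillations caused by a zero of the generating function in $|z-1|<R-1$ stay in place.
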